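\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\fM{{\mathfrak M}}
\def\fS{{\mathfrak S}}
\def\fo{{\mathfrak o}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Root lattices and modular forms with involutions]{Root lattices and dimensions of compact twist modular forms with involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic modular forms, paramodular forms, root lattices}
\subjclass{11F46, 11F55, 11E41}

\begin{abstract}
We give a short proof, for every prime $p$ and every weight, of Ibukiyama's formula for the trace of the Atkin--Lehner involution on algebraic modular forms for the non-principal genus of binary quaternion hermitian lattices. The trace is a sum over certain isometries of even quinary lattices of determinant $2p$. For $p>5$ we show that these are Coxeter elements of type $A_1$, $3A_1$, $A_1+A_2$ or $A_3$. The four types give the four terms of the formula, the first by Siegel's theorem and the others by counting binary quadratic forms. For $p\leq 5$ the trace is read off from a Weyl group. No class number formula for quinary or quaternion hermitian lattices is used. We also recall how the dimensions of paramodular forms with given sign follow.
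\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Paramodular forms of degree two and prime level $p$ live on the moduli space of $(1,p)$-polarized abelian surfaces. Let $B$ be the definite quaternion algebra of discriminant $p$. In analogy with Eichler's theory for elliptic modular forms, Ibukiyama \cite{ibuparamodular} conjectured that paramodular new forms correspond to algebraic modular forms for the non-principal genus of hermitian lattices in $B^2$. This is now a theorem of van Hoften \cite{vanhoften} and R\"osner--Weissauer \cite{weissauer}, and Dummigan--Pacetti--Rama--Tornar\'ia \cite{dummigan} determined its effect on Atkin--Lehner signs. The total dimension on the compact side is known by Hashimoto--Ibukiyama \cite{hashimotoibu}. So the dimensions with signs, on both sides, depend on one further number, the trace of the Atkin--Lehner involution on the compact side. Its evaluation is the main theorem of Ibukiyama's paper \cite{ibu}, stated below as Theorem \ref{compactdim}.

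The proof in \cite{ibu} is indirect. In weight $0$ the trace is $2T-H$, where $T$ is the type number and $H$ the class number of the genus \cite{ibutypenumber}. For odd $p$, the number $T$ is a class number of quinary lattices \cite{ibuquinary}. One takes $T$ from Asai \cite{asai} and $H$ from \cite{hashimotoibu}, each the outcome of a long calculation, and subtracts along a list of nineteen characteristic polynomials. For $p>5$ all but four of the differences vanish. The primes $2$ and $3$ are treated by finding the principal polynomials of $1920$ and $720$ quaternion matrices. We know of no other proof. A related result is that of Lin--Xue--Yu \cite{lxy}, who determine in every even degree when elements with square $-p$ occur.

The purpose of this paper is to compute the trace directly. It is a sum over isometries $\sigma$ of determinant $-1$ of quinary lattices $L$, acting trivially on the discriminant group of $L$. The sublattice $S$ moved by such a $\sigma$ has odd rank, and $\det S$ divides $\det(1-\sigma|S)$. For $p>5$ this leaves four root lattices $S$, one for each term of the formula, so the cancelling terms never appear. Three of them have rank $3$, and then $L$ is described by a binary quadratic form. Apart from textbook facts on orders and quadratic forms, we only need Siegel's formulas for the mass of one genus and for its average number of roots.

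Several ingredients are due to others. The passage to quinary lattices goes back to Ibukiyama \cite{ibuquinary} and Ladd \cite{ladd}, and the character that detects the involution is the one in \cite{dummigan}, Section 7. We prove what we need of this, uniformly in $p$. Reflections in roots play a similar part in Kitaoka's work \cite{kitaoka} on quaternary lattices of prime discriminant, and our gluing is a variant of the usual one \cite{nikulin}. The closest recent work in method is that of Wang--Yi \cite{wangyi} on even unimodular lattices of large rank. They use the same bound for $\det S$ (in the proof of their Lemma 5.1), and they also sort isometries by primitive root sublattices.

The paper is organized as follows. Section \ref{sec:theorem} states the trace formula and its paramodular counterpart, Theorem \ref{paramodular}. Section \ref{proof2} recalls how the latter follows from the known correspondence; nothing there is new, and the proof of the trace formula does not use it. Section \ref{proof1} proves Theorem \ref{compactdim} for $p>5$, and section \ref{p235} completes the proof for $p\leq5$. Section \ref{example} gives examples.

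\section{Main Theorems}\label{sec:theorem}

Let $O$ be a maximal order of $B$. For $g\in M_2(B)$ write $g^*={}^t\overline{g}$, and put
\[
G=\{g\in M_2(B);\ gg^*=n(g)1_2,\ n(g)\in\Q^\times\}.
\]
Let $G_v$ be its completions and $G_A$ its adelization. Write $O_p=\fo\oplus\pi\fo$, where $\fo=\Z_p[\omega]$ is the unramified quadratic extension of $\Z_p$, $\pi^2=-p$, and $\pi a=\overline{a}\pi$ for $a\in\fo$. At $p$ we always use a basis of $B_p^2$ in which the hermitian form has matrix $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Consider the maximal orders
\[
\cR_q=M_2(O_q)\quad(q\neq p),\qquad
\cR_p=\begin{pmatrix}O_p&\pi^{-1}O_p\\ \pi O_p&O_p\end{pmatrix}.
\]
The stabilizer of a lattice in the non-principal genus is
\[
U=U_{npg}(p)=G_\infty\prod_qU_q,\qquad U_q=G_q\cap\cR_q^\times .
\]
We also write $\pi$ for the element of $G_A$ which is $\pi1_2$ at $p$ and $1$ elsewhere. It normalizes $U$.

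Let $f_1\geq f_2\geq0$ with $f_1\equiv f_2\bmod 2$, and let $(\rho,V)$ be the irreducible representation of the compact group $Sp(2)$ of highest weight $(f_1,f_2)$. We view it as a representation of $G_A$ through $G_\infty/\R^\times=Sp(2)/\{\pm1\}$, and put
\[
\fM_{f_1,f_2}=\{F:G_A\to V;\ F(uxa)=\rho(u)F(x)\text{ for }u\in U,\ a\in G\}.
\]
The Atkin--Lehner involution $R_{f_1,f_2}(\pi)$ is the Hecke operator of $U\pi$; it sends $F(x)$ to $F(\pi^{-1}x)$. Its eigenspaces $\fM^\pm_{f_1,f_2}$ have dimensions $\frac12(\dim\fM_{f_1,f_2}\pm\Tr R_{f_1,f_2}(\pi))$.

We denote by $\chi_i$ the character of $\rho$ at an element of $Sp(2)$ with characteristic polynomial $x^4+c_1x^3+c_2x^2+c_1x+1$, numbered as in \cite{ibu}. The sign of $c_1$ does not matter.
\begin{equation}\label{chartable}
\begin{array}{c|ccccccccc}
i&2&6&9&11&13&14&15&16&17\\ \hline
c_1^2&0&0&0&0&5&8&2&2&3\\
c_2&-2&2&1&0&3&4&1&2&2
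\end{array}
\end{equation}
Let $h(\sqrt{-d})$ be the class number of $\Q(\sqrt{-d})$, let $\chi$ be the character of $\Q(\sqrt p)$, and let $B_{2,\chi}$ be its second generalized Bernoulli number.

\begin{thm}[Ibukiyama]\label{compactdim}
For every weight $(f_1,f_2)$, the trace of $R_{f_1,f_2}(\pi)$ is as follows. If $p\equiv1\bmod4$, it is
\begin{multline*}
\left(9-2\left(\frac2p\right)\right)\frac{B_{2,\chi}}{96}\chi_2
+\frac{h(\sqrt{-p})}{16}\chi_6+\frac{h(\sqrt{-2p})}{8}\chi_{11}\\
+\left(3+\left(\frac2p\right)\right)\frac{h(\sqrt{-3p})}{12}\chi_9+\frac{\delta_{p5}}5\chi_{13}.
\end{multline*}
If $p\equiv3\bmod4$ and $p>3$, it is
\[
\frac{B_{2,\chi}}{96}\chi_2
+\left(1-\left(\frac2p\right)\right)\frac{h(\sqrt{-p})}{16}\chi_6
+\frac{h(\sqrt{-2p})}{8}\chi_{11}+\frac{h(\sqrt{-3p})}{12}\chi_9.
\]
If $p=2$, it is
\[
\frac1{48}\chi_2+\frac1{16}\chi_6+\frac16\chi_9+\frac5{16}\chi_{11}
+\frac1{48}\chi_{14}+\frac16\chi_{15}+\frac14\chi_{16}.
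\]
If $p=3$, it is
\[
\frac1{24}\chi_2+\frac1{24}\chi_6+\frac13\chi_9+\frac14\chi_{11}+\frac13\chi_{17}.
\]
\end{thm}

Next let $K(p)$ be the paramodular group of level $p$. We write $S_{k,j}$ for Siegel cusp forms of weight $\det^k\operatorname{Sym}(j)$ and $S_l$ for elliptic cusp forms of weight $l$. A superscript $\pm$ is the eigenvalue of the Atkin--Lehner involution at $p$.

\begin{thm}[Ibukiyama]\label{paramodular}
Let $p$ be a prime, $k\geq3$, and $j\geq0$ even. Put $s=\dim S_{2k+j-2}(SL_2(\Z))$. Then
\begin{align*}
\dim S^+_{k,j}(K(p))={}&\dim S_{k,j}(Sp(2,\Z))+\dim\fM^-_{k+j-3,k-3}\\
&-s\dim S^{new,+}_{j+2}(\Gamma_0(p)),\\
\dim S^-_{k,j}(K(p))={}&\dim S_{k,j}(Sp(2,\Z))+\dim\fM^+_{k+j-3,k-3}\\
&-s\dim S^{new,-}_{j+2}(\Gamma_0(p))-\delta_{j0}(s+\delta_{k3}).
\end{align*}
\end{thm}

Theorem \ref{compactdim} makes the right hand sides explicit, since $\dim\fM_{f_1,f_2}$ and the remaining terms were known before (see \cite{ibu}, Section 2, for references).

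\section{Proof of Theorem \ref{paramodular}}\label{proof2}

This is the deduction of \cite{ibu}, Section 3, and we claim no simplification of it. It rests on the following two decompositions, which we quote.

(A) (\cite{robertschmidt} Table A.15, \cite{schmidtSK}, \cite{schmidtpacket}, \cite{schmidtCAP}.) The space $S_{k,j}(K(p))$ is the direct sum of the old forms, the new forms of general type and, if $j=0$, the Gritsenko lifts of $S_{2k-2}^{new,(-1)^k}(\Gamma_0(p))$. Each eigenform of level one gives one old form of each sign, except that a Saito--Kurokawa lift gives only one old form, of sign $+$. There are $\delta_{j0}s$ such lifts if $k$ is even, and none if $k$ is odd.

(B) (\cite{vanhoften} Theorem 8.2.1, \cite{weissauer} Propositions 12.1--12.3, \cite{dummigan} Section 9 and Theorem 10.1.) The space $\fM_{k+j-3,k-3}$ is the direct sum of the following parts:
\begin{itemize}
\item a copy of the last two summands in (A), with signs reversed;
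\item the Yoshida lifts of $S_{j+2}^{new,\pm}(\Gamma_0(p))\otimes S_{2k+j-2}(SL_2(\Z))$, of sign $\mp$;
\item if $j=0$ and $k$ is odd, a copy of $S_{2k-2}(SL_2(\Z))$, of sign $+$;
\item if $(k,j)=(3,0)$, the constants, of sign $+$.
\end{itemize}

In the difference $\dim S^\pm_{k,j}(K(p))-\dim\fM^\mp_{k+j-3,k-3}$ the common summands cancel. For the lower sign, the term $-\delta_{j0}s$ comes from (A) if $k$ is even and from (B) if $k$ is odd. The other terms are as stated. \qed

\section{Proof of Theorem \ref{compactdim}}\label{proof1}

For a lattice $L$ with quadratic form $Q$, the determinant and the dual $L^\#$ refer to $(v,w)=Q(v+w)-Q(v)-Q(w)$. We call $L$ even if $Q(L)\subset\Z$, and $v\in L$ a root if $Q(v)=1$. The full isometry group is $\Aut(L)$. Let $\cM$ be the set of isometry classes of positive definite even lattices of rank $5$ and determinant $2p$. For $L\in\cM$ put
\[
X(L)=\{\sigma\in\Aut(L);\ \det\sigma=-1,\ \sigma\text{ acts trivially on }L^\#/L\}.
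\]

\subsection{Reduction to quinary lattices}
Let
\[
W=\left\{\begin{pmatrix}t&y\\ \overline y&-t\end{pmatrix};\ t\in\Q,\ y\in B\right\}
\]
be the space of self-adjoint elements of trace $0$ in $M_2(B)$. Their squares are scalars, and $Q(w)=w^2/p=(t^2+y\overline y)/p$ is a positive definite form on $W$. Conjugation gives the classical isomorphisms $G/\Q^\times\cong SO(W)$ and $G_v/\Q_v^\times\cong SO(W_v)$ (\cite{eichler} \S5; see also \cite{dummigan}, Section 2). Thus $\rho$ is a representation of $SO(W_\infty)$. Define a lattice $M\subset W$ by
\[
M_q=W_q\cap\cR_q\quad(q\neq p),\qquad M_p=W_p\cap\pi\cR_p.
\]

\begin{lemma}\label{dictionary}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] The classes in the genus of $M$ are exactly the elements of $\cM$.
\item[(ii)] The stabilizer of $M$ in $G_A$ is $\widetilde U=\Q^\times(U\cup U\pi)$.
\item[(iii)] On $M^\#/M\cong\Z/2p\Z$, the group $U$ acts trivially and $\pi$ acts as $-1$.
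\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $q\neq p$, the lattice $M_q$ is given by $t\in\Z_q$, $y\in O_q\cong M_2(\Z_q)$, with $Q=(t^2+\det y)/p$. At $p$ the adjoint is $g\mapsto Jg^*J$. So, with the unit $\beta=\omega-\overline\omega$, the lattice $M_p$ consists of the matrices
\begin{equation}\label{Mp}
\begin{pmatrix}y&s\\ pt&-y\end{pmatrix},\qquad y=\pi a+p\beta b,\quad a\in\fo,\quad b,s,t\in\Z_p,
\end{equation}
with $Q=st-a\overline a+p\beta^2b^2$. Hence $M\in\cM$, and $M^\#/M$ is cyclic.

Now let $L\in\cM$. A Jordan splitting gives $L_q=P\perp\Z_qv$ with $P$ even unimodular of rank $4$. (For $q=2$, recall that even unimodular lattices have even rank.) Here $P$ is $H\perp H$ or $H\perp H'$, where $H$ is the hyperbolic plane and $H'$ is the norm form of the unramified quadratic extension (\cite{omeara} \S\S92--93). Given $P$, the determinant fixes $Q(v)$ up to the square of a unit. If $q\neq p$, then $Q(v)$ is a unit. Since $H'$ represents all units, $H'\perp\Z_qv$ then splits off $H$. So the form on $L_q$ is
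\begin{equation}\label{Lq}
x_1x_2+x_3x_4+pt^2\qquad(q\neq p).
\end{equation}
By the product formula for Hasse invariants, $L\otimes\Q$ is isometric to $W$ at $p$ too. The two choices of $P$ at $p$ give spaces of Witt index $2$ and $1$, so $L_p\cong M_p$.

(ii) Clearly $\widetilde U$ stabilizes $M$. For the converse, let $C_q\subset\cR_q$ be the $\Z_q$-algebra generated by the products $p^{-1}ww'$ with $w,w'\in M_q$. We claim that $C_q=\cR_q$. Write $E_{ij}$ for the matrix units.

For $q\neq p$, the algebra $C_q$ contains $E_{12}-E_{21}$ and $d(y)=\diag(y,\overline y)$ for all $y\in O_q$. So it contains $d(y)d(y')-d(y'y)=(yy'-y'y)E_{11}$. Commutators generate the ring $M_2(\Z_q)$, so $O_qE_{11}\subset C_q$, and the claim follows. For $q=p$, the matrices \eqref{Mp} give $E_{11}$, $E_{22}$, $\pi^{-1}E_{12}$ and $\pi E_{21}$. Two diagonal ones give $p^{-1}yy'1_2$, and these products span $(\fo+\pi\fo)1_2$. The claim follows again.

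So if $g\in G_q$ stabilizes $M_q$, then $g\cR_q$ is a two-sided fractional ideal of the maximal order $\cR_q$. It is therefore generated by a power of $q$, or of $\pi$ if $q=p$. Hence the stabilizer lies in $\Q_A^\times(U\cup U\pi)=\widetilde U$.

(iii) The part of $M^\#/M$ prime to $p$ has order at most $2$, so we need only consider $p$. By \eqref{Mp}, the group $M_p^\#/M_p$ is generated by $e=\frac12\diag(\beta,-\beta)$, and $\pi e\pi^{-1}=-e$. The element $e$ differs by a scalar from $z=\diag(\omega,\overline\omega)$. Now $z$ commutes with $\left(\begin{smallmatrix}\fo&\pi^{-1}\fo\\ \pi\fo&\fo\end{smallmatrix}\right)$, so it is central in $\cR_p/\pi\cR_p$. For $u\in U_p$ we get $ueu^{-1}-e=uzu^{-1}-z\in W_p\cap\pi\cR_p=M_p$.
\end{proof}

\begin{prop}\label{trace}
For every prime $p$ we have
\[
\Tr R_{f_1,f_2}(\pi)=\sum_{L\in\cM}\frac4{\#\Aut(L)}\sum_{\sigma\in X(L)}\Tr\rho(-\sigma).
\]
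The value $\Tr\rho(-\sigma)$ is read from \eqref{chartable} by
\begin{equation}\label{c1c2}
c_1^2=\tfrac12\det(1-\sigma),\qquad c_2=1-\Tr\sigma.
\end{equation}
\end{prop}

\begin{proof}
Let $\theta^-$ be the sign by which an isometry acts on the discriminant group, and put $\theta^+=1$. By Lemma \ref{dictionary}, the space $\fM^\pm_{f_1,f_2}$ consists of the functions with $F(uxa)=\theta^\pm(u)\rho(u)F(x)$ for $u\in\widetilde U$, $a\in G$. In odd rank, classes and proper classes coincide, so $x\mapsto L=x^{-1}Mx$ identifies $\widetilde U\backslash G_A/G$ with $\cM$. The group $G\cap x^{-1}\widetilde Ux$ maps onto $SO(L)$. On the double coset of $x$, the function $F$ is determined by $\rho(x)^{-1}F(x)$, which can be any vector on which $SO(L)$ acts by $\theta^\pm$. Hence
\begin{equation}\label{dimpm}
\dim\fM^\pm_{f_1,f_2}=\sum_{L\in\cM}\frac2{\#\Aut(L)}\sum_{\tau\in SO(L)}\theta^\pm(\tau)\Tr\rho(\tau).
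\end{equation}
Subtract, and note that $\theta^-(\tau)=-1$ if and only if $-\tau\in X(L)$. Finally, an element of $Sp(2)$ with eigenvalues $a^{\pm1}$, $b^{\pm1}$ acts on $W_\infty$ with eigenvalues $1$, $(ab)^{\pm1}$, $(a/b)^{\pm1}$. Taking these as the eigenvalues of $-\sigma$ gives \eqref{c1c2}.
\end{proof}

\subsection{The isometries that contribute}
For $\sigma\in X(L)$, let $L_\sigma$ be the sublattice of $L$ orthogonal to the fixed vectors of $\sigma$. It is primitive, that is, $L/L_\sigma$ is torsion free. The next lemma is the key point.

\begin{lemma}\label{key}
Let $L\in\cM$ and $\sigma\in X(L)$. Then either $L_\sigma$ is one of the four root lattices $S$ below, or $L_\sigma=L$ and $p\leq5$. Each primitive sublattice of $L$ isometric to such an $S$ equals $L_\sigma$ for exactly $c(S)$ elements $\sigma\in X(L)$, with the character values shown.
\[
\begin{array}{c|cccc}
S&A_1&3A_1&A_1+A_2&A_3\\ \hline
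\det S&2&8&6&4\\
\#\Aut(S)&2&48&24&48\\
c(S)&1&1&2&6\\
\Tr\rho(-\sigma)&\chi_2&\chi_6&\chi_9&\chi_{11}
\end{array}
\]
\end{lemma}

\begin{proof}
Put $S=L_\sigma$. The map $1-\sigma$ kills $S^\perp$ and sends $L^\#$ into $S$. As $S$ is primitive, the orthogonal projection of $L^\#$ to $S\otimes\Q$ is $S^\#$. Therefore
\begin{equation}\label{divides}
(1-\sigma)S^\#\subset S,\qquad\text{and so}\qquad\det S\mid\det(1-\sigma|S).
\end{equation}
The eigenvalue $-1$ of $\sigma$ has odd multiplicity, so $S$ has odd rank.

In rank $1$, \eqref{divides} gives $S=A_1$. In rank $5$, it says that $2p$ divides a product of values $\Phi_m(1)$ of cyclotomic polynomials of degree at most $4$, with $m>1$. So $p\leq5$.

In rank $3$ we get $\det S\leq8$. If $\det S=8$, then $\sigma=-1$ on $S$ and $2S^\#=S$. Halving the bilinear form gives a unimodular lattice of rank $3$, which must be $\Z^3$. So $S=3A_1$. If $\det S<8$, we use the inequality of Seeber and Gauss: a reduced basis of a positive ternary lattice satisfies $\prod_i(v_i,v_i)\leq2\det S$ (\cite{cassels} Chapter II, Theorem III). The product is less than $16$, so all $v_i$ are roots, and $S$ is $A_1+A_2$ or $A_3$.

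Now fix a primitive $S\subset L$ of one of the four types. An element $\sigma\in X(L)$ with $L_\sigma=S$ is determined by $\sigma|S$, which has no nonzero fixed vector and is trivial on $S^\#/S$ by \eqref{divides}. The group $\Aut(S)$ is the Weyl group extended by the symmetries of the Dynkin diagram, and the latter act faithfully on $S^\#/S$. So $\sigma|S$ lies in the Weyl group $\fS_2$, $\fS_2^3$, $\fS_2\times\fS_3$ or $\fS_4$, and is a full cycle in each factor. Conversely, each of these $c(S)$ elements is a product of an odd number of reflections $v\mapsto v-(v,r)r$ in roots $r$, so it extends to an element of $X(L)$. The traces on $L$ are $3$, $-1$, $0$, $1$ respectively, and \eqref{c1c2} gives the last row.
\end{proof}

It remains to compute, for these four lattices, the coefficient
\[
m(S)=\sum_{L\in\cM}\frac{4c(S)}{\#\Aut(L)}\,\#\{\text{primitive sublattices of }L\text{ isometric to }S\}.
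\]
For the rest of this section we assume $p\geq5$.

\subsection{The three class number terms}
Let $S$ have rank $3$. In the following table, $N$ is the denominator of $Q$ on $S^\#/S$, and $D=-2pN^2/\det S$. We use that $Q$ takes the value $n/(2n+2)$ on a standard generator of $A_n^\#/A_n$.
\[
\begin{array}{c|cccc}
S&S^\#/S&N&-NQ\bmod N&D\\ \hline
A_3&\Z/4\Z&8&5k^2&-32p\\
A_1+A_2&\Z/6\Z&12&5k^2&-48p\\
3A_1&(\Z/2\Z)^3&4&-(k_1^2+k_2^2+k_3^2)&-4p
\end{array}
\]
Let $f$ run over representatives of the $SL_2(\Z)$-classes of positive definite integral binary forms of discriminant $D$, primitive or not. Let $\nu(S)$ be the number of pairs $(f,\gamma)$, where $\gamma:\Z^2\to S^\#/S$ is a homomorphism with
\begin{equation}\label{glue}
f(v)\equiv-NQ(\gamma(v))\bmod N\qquad\text{for all }v\in\Z^2.
\end{equation}

\begin{lemma}\label{gluing}
We have $m(S)=c(S)\nu(S)/\#\Aut(S)$.
\end{lemma}

\begin{proof}
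Given a primitive embedding $S\to L$, let $E\cong L/S$ be the orthogonal projection of $L$ to $S^\perp\otimes\Q$. It is a binary lattice of determinant $2p/\det S$. The other projection induces a homomorphism $\gamma:E\to S^\#/S$, and
\[
L=\{(v,w)\in E\oplus S^\#;\ w+S=\gamma(v)\}.
\]
Conversely, for any positive definite $E$ of that determinant and any $\gamma$, this formula defines a lattice of determinant $2p$ containing $S$ primitively. It is even if and only if $f=NQ|_E$ is integral and satisfies \eqref{glue}. The correspondence respects isomorphisms, so counting orbits and stabilizers gives
\[
\sum_{L\in\cM}\frac{\#\{\text{primitive embeddings }S\to L\}}{\#\Aut(L)}
=\sum_E\frac{\#\{\gamma\text{ satisfying \eqref{glue}}\}}{\#\Aut(E)}.
\]
Since $p\geq5$ divides $D$ exactly once, we have $SO(E)=\{\pm1\}$. So $\#\Aut(E)$ is $4$ or $2$, according as $E$ gives one or two $SL_2(\Z)$-classes of forms. The right hand side is therefore $\nu(S)/4$. Each sublattice is the image of $\#\Aut(S)$ embeddings, and the lemma follows.
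\end{proof}

Let $h(D)$ be the number of classes of primitive positive forms of discriminant $D$. We need two facts from the theory of Gauss (\cite{cox} \S3 and Corollary 7.28). First,
\begin{equation}\label{conductor}
h(4D)=\left(2-\left(\frac D2\right)\right)h(D)\qquad(D<-4).
\end{equation}
Secondly, let $(D,n)$ be $(-32p,8)$ or $(-48p,12)$ or, if $p\equiv1\bmod4$, one of $(-3p,3)$ and $(-4p,4)$. Choosing the first coefficient $a$ prime to $n$ and completing the square, we can represent each primitive class of discriminant $D$ by a form with
\begin{equation}\label{normal}
f\equiv\begin{cases}ax^2\bmod n&\text{in the first three cases},\\ a(x^2+y^2)\bmod 4&\text{in the last case}.\end{cases}
\end{equation}
Then \emph{every $a\in(\Z/n\Z)^\times$ occurs for the same number of classes}. Indeed, all values of $f$ prime to $n$ are congruent to $a$, so $f\mapsto a$ is a homomorphism on the class group. It is onto, because by Dirichlet's theorem each unit modulo $n$ is congruent to a prime $\ell$ with $\left(\frac D\ell\right)=1$, and such a prime is represented by some $f$.

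\begin{lemma}\label{classnumbers}
The coefficients for $S$ of rank $3$ are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc}
&p\equiv1\bmod4&p\equiv3\bmod4\\ \hline
8\,m(A_3)&h(\sqrt{-2p})&h(\sqrt{-2p})\\
12\,m(A_1+A_2)&\bigl(3+\bigl(\frac2p\bigr)\bigr)h(\sqrt{-3p})&h(\sqrt{-3p})\\
16\,m(3A_1)&h(\sqrt{-p})&\bigl(1-\bigl(\frac2p\bigr)\bigr)h(\sqrt{-p})
\end{array}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{gluing}, the left column consists of $\nu(A_3)$, $\nu(A_1+A_2)$ and $\nu(3A_1)/3$.

Let $S$ be $A_3$ or $A_1+A_2$. Then $D=-4Np$, the map $\gamma$ is a linear form modulo $N/2$, and \eqref{glue} reads $f\equiv5\gamma^2\bmod N$. For a primitive $f$ as in \eqref{normal}, this holds exactly when $a\equiv5\bmod N$ and $\gamma=\pm x$. There are four units modulo $N$, so the primitive forms contribute $2\cdot\frac14h(-4Np)=h(-Np)$.

If $f$ is imprimitive, its content is a power of $2$. The congruence then forces $\gamma=2\gamma'$, and hence $f=4f'$ with $f'$ of discriminant $-Np/4$. This is a discriminant only if $N=12$ and $p\equiv1\bmod4$. In that case the condition is $f'\equiv5\gamma'^2\bmod3$. By \eqref{normal} it has two solutions for half of the $h(-3p)$ classes, and none for the others. So $\nu(S)=h(-Np)$, except that $\nu(A_1+A_2)=h(-12p)+h(-3p)$ for $p\equiv1\bmod4$. By \eqref{conductor} this gives the first two rows.

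Let $S=3A_1$. Then $f=ax^2+2bxy+cy^2$ with $ac-b^2=p$, and $\gamma$ is a triple of linear forms modulo $2$. Suppose that $x$, $y$, $x+y$ occur in it $n_1$, $n_2$, $n_3$ times. Then \eqref{glue} reads
\[
-f\equiv n_1x^2+n_2y^2+n_3(x+y)^2\bmod4,
\]
and so $p\equiv n_1n_2+n_2n_3+n_3n_1\bmod4$, where $n_1+n_2+n_3\leq3$.

If $p\equiv1\bmod4$, the $n_i$ are therefore $1,1,0$ in some order. Every $f$ is primitive, and for $f$ as in \eqref{normal} the congruence holds exactly when $a\equiv-1\bmod 4$ and $\gamma$ is a permutation of $(x,y,0)$. So $\nu(S)=6\cdot\frac12h(-4p)$.

If $p\equiv3\bmod4$, then $\gamma$ is a permutation of $(x,y,x+y)$. The congruence says that $f=2f'$ with $f'\equiv x^2+xy+y^2\bmod2$. A form $f'$ of discriminant $-p$ has this shape if and only if $p\equiv3\bmod8$. So $\nu(S)$ is $6h(-p)$ in that case, and $0$ if $p\equiv7\bmod8$.
\end{proof}

\subsection{The Bernoulli number term}
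We quote two formulas of Siegel \cite{siegel}. The first is the mass formula, which holds for every prime $p$:
\begin{equation}\label{mass}
\sum_{L\in\cM}\frac1{\#\Aut(L)}=\frac{|\zeta(-1)\zeta(-3)|}4\cdot\frac{p^2-1}2=\frac{p^2-1}{11520}.
\end{equation}
Our lattices are maximal, and the local factors for maximal lattices are tabulated in \cite{ghy}, Section 7. They are $1$ for the form \eqref{Lq}, and $(p^2-1)/2$ for the non-split form of $M_p$.

The second formula says that the average number of roots of $L\in\cM$, with weights $1/\#\Aut(L)$, is $\alpha_\infty\prod_q\alpha_q$, where
\[
\alpha_\infty=\frac{(2\pi)^{5/2}}{\Gamma(5/2)\sqrt{2p}}=\frac{16\pi^2}{3\sqrt p},
\]
\[
\alpha_q=\lim_{r\to\infty}q^{-4r}\#\{v\in M/q^rM;\ Q(v)\equiv1\bmod q^r\}.
\]
Here and in the next proof, $\pi$ is the real number.

\begin{lemma}\label{bernoulli}
We have $96\,m(A_1)=(9-2\chi(2))B_{2,\chi}$ if $p\equiv1\bmod4$, and $96\,m(A_1)=B_{2,\chi}$ if $p\equiv3\bmod4$.
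\end{lemma}

\begin{proof}
For odd $q$ it suffices to count modulo $q$, by Hensel's lemma. The congruence $x_1x_2+x_3x_4\equiv c$ has $q^3-q$ solutions, and $q^2$ more if $c\equiv0$. So \eqref{Lq} gives $\alpha_q=1+\chi(q)q^{-2}$ for $q\nmid2p$. The congruence $st-a\overline a\equiv1\bmod p$ has $p^3+p$ solutions, so \eqref{Mp} gives $\alpha_p=1+p^{-2}$.

For $q=2$ we use \eqref{Lq} again. Each nonzero $x=(x_1,\dots,x_4)$ modulo $2$ gives one solution modulo $2$, which is nonsingular. These contribute $15/16$ to $\alpha_2$. The remaining solutions have $x=2x'$ and $t=2t'+1$, with
\[
x_1'x_2'+x_3'x_4'+p(t'^2+t')=(1-p)/4.
\]
There are none if $p\equiv3\bmod4$. If $p\equiv1\bmod4$, this equation is nonsingular modulo $2$ and has $16+4\chi(2)$ solutions there. The substitution multiplies densities by $4\cdot2^{-5}$, so it adds $(4+\chi(2))/32$ to $\alpha_2$.

Put $\kappa=(9-2\chi(2))/8$ if $p\equiv1\bmod4$, and $\kappa=1$ otherwise. We have found that $\alpha_q=(1-q^{-4})/(1-\chi(q)q^{-2})$, apart from an extra factor $\kappa$ at $2$ and $p^2/(p^2-1)$ at $p$. Each sublattice $A_1$ is primitive and has two roots. Hence
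\[
m(A_1)=2\cdot\frac{p^2-1}{11520}\cdot\frac{16\pi^2}{3\sqrt p}\cdot\frac{\kappa p^2}{p^2-1}\cdot\frac{L(2,\chi)}{\zeta(4)}
=\frac{\kappa\,p^{3/2}L(2,\chi)}{12\pi^2}.
\]
The functional equation gives $B_{2,\chi}=D_0^{3/2}L(2,\chi)/\pi^2$, where $D_0=p$ or $4p$ is the conductor of $\chi$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compactdim} for $p>5$]
By Proposition \ref{trace} and Lemma \ref{key}, the trace is
\begin{equation}\label{four}
m(A_1)\chi_2+m(3A_1)\chi_6+m(A_3)\chi_{11}+m(A_1+A_2)\chi_9.
\end{equation}
Lemmas \ref{classnumbers} and \ref{bernoulli} give the coefficients.
\end{proof}

\section{The case $p=2$, $3$ and $5$}\label{p235}

For $p=2$, $3$, $5$, the set $\cM$ contains the root lattice $L=D_5$, $A_5$, $A_1+A_4$ respectively. In each case $\Aut(L)$ is the product of $\{\pm1\}$ and the Weyl group, of order $3840$, $1440$, $480$. These orders equal $11520/(p^2-1)$, so $L$ is the only class by \eqref{mass}. The Weyl group acts trivially on $L^\#/L$, and $-1$ does not. Hence $X(L)$ is the set of elements of determinant $-1$ in the Weyl group. By Proposition \ref{trace}, the trace is the \emph{average} of $\Tr\rho(-\sigma)$ over this set.

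For $p=5$, the elements with $L_\sigma\neq L$ contribute \eqref{four}. The others are the $24$ elements of $\fS_2\times\fS_5$ that are full cycles in both factors. They have $\Tr\sigma=-2$ and $\det(1-\sigma)=10$, so they contribute $\frac{24}{120}\chi_{13}$.

For $p=3$, we average over the $360$ odd permutations in $\fS_6$.
\[
\begin{array}{c|ccccc}
\text{cycle type}&21111&222&321&41 1&6\\ \hline
\text{number}&15&15&120&90&120\\
\Tr\sigma&3&-1&0&1&-1\\
\det(1-\sigma)&0&0&0&0&6\\
\text{character}&\chi_2&\chi_6&\chi_9&\chi_{11}&\chi_{17}
\end{array}
\]

For $p=2$, we average over the $960$ signed permutations of five letters that have an even number of minus signs and an odd underlying permutation. There are $10$, $30$, $20$ permutations of type $2111$, $41$, $32$. For each of them, the $16$ choices of signs are equally distributed among the ways of making an even number of cycles negative. A positive cycle of length $l$ contributes $x^l-1$ to the characteristic polynomial, and a negative one, written $\bar l$, contributes $x^l+1$.
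\[
\begin{array}{c|cccccccc}
\text{cycle type}&2111&21\bar1\bar1&\bar2\bar111&\bar2\bar1\bar1\bar1&41&\bar4\bar1&32&\bar3\bar2\\ \hline
\text{number}&20&60&60&20&240&240&160&160\\
\Tr\sigma&3&-1&1&-3&1&-1&0&0\\
\det(1-\sigma)&0&0&0&16&0&4&0&4\\
\text{character}&\chi_2&\chi_6&\chi_{11}&\chi_{14}&\chi_{11}&\chi_{16}&\chi_9&\chi_{15}
\end{array}
\]

Dividing the numbers by $360$ and $960$ gives the stated formulas. This completes the proof of Theorem \ref{compactdim}. \qed

\section{Numerical Examples}\label{example}

In weight $(0,0)$ the trace is the sum of the coefficients in \eqref{four}. In weight $(1,1)$ the representation $\rho$ is the one on $W$, so $\Tr\rho(-\sigma)=-\Tr\sigma$. For the first three primes $p>5$ we get the following values.
\[
\begin{array}{c|cccc|cc}
p&m(A_1)&m(3A_1)&m(A_1+A_2)&m(A_3)&(0,0)&(1,1)\\ \hline
7&1/6&0&1/3&1/2&1&-1\\
11&7/24&1/8&1/3&1/4&1&-1\\
13&11/24&1/8&2/3&3/4&2&-2
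\end{array}
\]
The last column agrees with the table for $k=4$ in \cite{ibu}.

The proof also gives a simple meaning to the case $(k,j)=(3,0)$. By Lemma \ref{key} and section \ref{p235}, the set $X(L)$ is nonempty exactly when $L$ has a root. So \eqref{dimpm} shows that $\Tr R_{0,0}(\pi)$ is the number of classes in $\cM$ with a root, and that $\dim S^+_{3,0}(K(p))=\dim\fM^-_{0,0}$ is the number of classes in $\cM$ without roots.

\end{document}
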